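\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Xop}{\mathfrak{X}}
\newcommand{\Mm}{\mathfrak{M}}
\newcommand{\Ts}{\Theta^*}
\newcommand{\Th}{\widehat{\Theta}}
\newcommand{\nuc}[1]{\|#1\|_1}
\newcommand{\opn}[1]{\|#1\|_{\mathrm{op}}}
\newcommand{\fro}[1]{\|#1\|_F}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\title{Nuclear norm regularization is nearly minimax for every design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study prediction in trace regression when the unknown $k\times p$ matrix lies in a nuclear norm ball and the design is arbitrary. Put $d=k+p$. We show that, for every design, nuclear norm regularization attains the minimax risk of that design up to a factor $\sqrt{\log d}$ and an additive term corresponding to $d\log^3 d$ parameters. No restricted strong convexity, isometry or normalization is assumed. Both the rate and the regularization parameter are given by a semidefinite program, which trades the number of directions removed from the design against the operator norm of the remaining noise. The factor $\sqrt{\log d}$ is sharp: it is incurred in multivariate regression, under every tuning rule. We also obtain a procedure that adapts to the radius, explicit rates for arbitrary sampling patterns and arbitrary covariates, and corresponding bounds for Gaussian designs with arbitrary covariance.
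\end{abstract}

\section{Introduction}

Nuclear norm regularization is the standard method for estimating a matrix that is close to low rank from noisy linear observations. Negahban and Wainwright~\cite{NW} bounded its error under two conditions. The design must satisfy restricted strong convexity, and the regularization parameter must dominate the operator norm of a noise matrix. They closed by asking whether the resulting rates are minimax optimal.

For well-behaved designs the answer is yes. Lower bounds were obtained under restricted isometry by Rohde and Tsybakov~\cite{RT} and Cand\`es and Plan~\cite{CP}, and for uniformly sampled entries by Koltchinskii et al.~\cite{KLT}. The papers~\cite{RT,KLT} also give a prediction bound that needs no curvature, namely the operator norm of the noise matrix times the nuclear norm of the target. That bound can be far from the truth. Increasing the scale of a single observation makes it arbitrarily large, although it changes the difficulty of the problem very little. To our knowledge, it has not been known how close the estimator comes to the minimax risk of a general design, or how to evaluate that risk.

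Design-by-design results are available in neighbouring problems. Bunea et al.~\cite{BSW} treat exactly low-rank multivariate regression with arbitrary covariates, and Pathak et al.~\cite{PWX} treat ellipsoids. Neykov~\cite{Ney} expresses the minimax risk over a bounded convex set through its local entropy. This does not say whether least squares attains the risk, and over some convex sets it does not~\cite{Cha}. The closest result is due to Zhang~\cite{Zha}. For $\ell_1$ balls in $\R^M$ and every design, he constructs an estimator within a factor $O(\log M)$ of minimax, by treating a low-dimensional subspace separately. Related ideas show that the Lasso benefits from a smaller regularization parameter when covariates are correlated~\cite{HL,DHL}. Discretizing the rank-one matrices makes $\log M$ of order $d=k+p$, so these results lose a polynomial factor on the nuclear norm ball.

Our main result (Theorem~\ref{thm:main}) shows that the usual nuclear norm estimator, suitably tuned, is within a factor $\sqrt{\log d}$ of minimax on every design, up to an additive term corresponding to $d\log^3d$ parameters. It also identifies the rate through a semidefinite program. Theorem~\ref{thm:sharp} shows that the factor $\sqrt{\log d}$ cannot be improved. Corollary~\ref{cor:adapt} removes the need to know the radius. Corollaries~\ref{cor:entries} and~\ref{cor:multi} evaluate the rate for sampling patterns and for multivariate regression, and Theorem~\ref{thm:gauss} covers Gaussian designs with arbitrary covariance.

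The main step is the lower bound. We show that whenever the noise matrix cannot be made small by removing a few directions from the design, the nuclear norm ball contains a high-dimensional cube that is hard to estimate. Reduction to a hardest rectangle goes back to Donoho et al.~\cite{DLM}. We find the cube by maximizing a log-determinant, as in the constructions of Kiefer and Wolfowitz~\cite{KW} and Lewis~\cite{Lew}, and then making a greedy selection in the spirit of restricted invertibility~\cite{BT,Zha}. The selection uses a feature specific to matrices: the rank-one matrices with a fixed left or right factor form a linear space, on which the nuclear norm is Euclidean. The upper bound rests on the matrix concentration inequality of Bandeira et al.~\cite{BBH}.

Section~\ref{sec:setup} sets up the problem and defines the complexity measure. Section~\ref{sec:results} states the results, and Section~\ref{sec:proofs} proves them, with some technical steps deferred to the appendices. Section~\ref{sec:disc} describes what remains open.

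\paragraph{Notation.} We write $\nuc{\cdot}$, $\fro{\cdot}$ and $\opn{\cdot}$ for the nuclear, Frobenius and operator norms, and $\ip{\cdot}{\cdot}$ for the Euclidean or trace inner product. The adjoint of a linear map $A$ is $A^*$, and $\preceq$ is the positive semidefinite order. Throughout,
\[
d=k+p\qquad\text{and}\qquad L=1+\log d .
\]
The symbols $c,C,c_0,c_1,\dots$ denote positive universal constants. Those without a subscript may change from line to line.

\section{Background and problem set-up}\label{sec:setup}

\subsection{The observation model}

Fix arbitrary matrices $X_1,\dots,X_N\in\R^{k\times p}$, and let $\Xop(\Theta)=(\ip{X_i}{\Theta})_{i\le N}$. We observe
\begin{equation}\label{eq:model}
y=\Xop(\Ts)+\varepsilon,\qquad \varepsilon\sim N(0,\nu^2I_N),
\end{equation}
where $\nu>0$ is known. The model includes multivariate regression, observation of entries, and compressed sensing. For $R>0$, the minimax prediction risk of this particular design is
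\[
\Mm(R)=\inf_{\widetilde\Theta}\ \sup_{\nuc{\Ts}\le R}\ \E\,\frac1N\|\Xop(\widetilde\Theta-\Ts)\|_2^2 .
\]
The infimum is over all estimators, with no restriction on computation. The nuclear norm ball is the case $q=1$ of the near low-rank classes in~\cite{NW}.

\subsection{Regression with nuclear norm regularization}

We study any solution of
\begin{equation}\label{eq:est}
\Th\in\arg\min_{\Theta\in\R^{k\times p}}\Big\{\frac1{2N}\|y-\Xop(\Theta)\|_2^2+\lambda_N\nuc{\Theta}\Big\}.
\end{equation}
The customary choice of $\lambda_N$ is a multiple of $\opn{\Xop^*(\varepsilon)}/N$. Our choice can be much smaller.

\subsection{The deflation profile}

Let $A:\R^{k\times p}\to\R^n$ be a linear map, with $(A\Theta)_i=\ip{A_i}{\Theta}$. For a matrix $0\preceq Q\preceq I_n$, put
\[
w_A(Q)^2=\max\Big\{\Big\|\sum_{i,j}Q_{ij}A_iA_j^T\Big\|_{\mathrm{op}},\ \Big\|\sum_{i,j}Q_{ij}A_i^TA_j\Big\|_{\mathrm{op}}\Big\}.
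\]
This is the usual matrix variance of $A^*Q^{1/2}g$, where $g\sim N(0,I_n)$. It is convex and monotone in $Q$. When $Q$ is a projection, $\tr(I-Q)$ counts the directions removed from the observation space. We define the \emph{deflation profile}
\[
v_A(m)=\min\big\{w_A(Q)\ :\ 0\preceq Q\preceq I,\ \tr(I-Q)\le m\big\},\qquad m\ge0 .
\]
The profile is nonincreasing, it vanishes for $m\ge kp$, and $v_A(m)^2$ is the value of a semidefinite program. For the model~\eqref{eq:model}, we write $v$ for the profile of $\Xop/\sqrt N$, and set
\begin{equation}\label{eq:psi}
\Psi(R)=\min_{m\ge0}\Big\{\frac{\nu^2m}{N}+\frac{\nu R\,v(m)}{\sqrt N}\Big\}.
\end{equation}
The first term is the cost of fitting $m$ directions without regularization. The second is the cost of regularizing the rest.

\section{Main results and some consequences}\label{sec:results}

\subsection{Results for general designs}

\begin{theorem}\label{thm:main}
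The following hold for every design.
\begin{enumerate}
\item[(a)] If $m\ge0$ and $\lambda_N\ge c_0\,\nu\,v(m)/\sqrt N$, then for every $\Ts$,
\[
\E\,\frac1N\|\Xop(\Th-\Ts)\|_2^2\le c_1\Big\{\frac{\nu^2(m+dL^3)}{N}+\lambda_N\nuc{\Ts}\Big\}.
\]
\item[(b)] For every $R>0$,
\[
\Mm(R)\ge\frac{\Psi(R)}{96\sqrt L}-\frac{\nu^2d}{N}.
\]
\end{enumerate}
Consequently, if $m$ attains the minimum in~\eqref{eq:psi} and $\lambda_N=c_0\nu v(m)/\sqrt N$, then
\begin{equation}\label{eq:opt}
\sup_{\nuc{\Ts}\le R}\E\,\frac1N\|\Xop(\Th-\Ts)\|_2^2\le C\sqrt L\;\Mm(R)+C\,\frac{\nu^2dL^3}{N}.
\end{equation}
\end{theorem}

\noindent\textbf{Remarks.} Up to the factor $L^3$, the additive term is the cost of estimating a single rank-one matrix under an isometric design. It cannot be dropped from part (b). Indeed, let $k=1$, let $\Xop$ be the identity, and take $\nu=R=1$. Then $N\Psi(R)=\sqrt p$, while the zero estimator shows that $N\Mm(R)\le1$.

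The choice $m=0$ corresponds to the known curvature-free bound. Theorem~\ref{thm:main} says that deflation is essentially the only way to improve on it. In particular, once the risk exceeds the additive term, unlimited computation gains at most a factor $\sqrt L$.

\medskip
The radius need not be known. Let $m_j=2^j$ for $0\le j\le\lceil\log_2(kp)\rceil$, and let $(\hat\jmath,\widetilde\Theta)$ minimize
\begin{equation}\label{eq:adapt}
\frac1{2N}\|y-\Xop(\Theta)\|_2^2+\frac{c_0\nu\,v(m_j)}{\sqrt N}\nuc{\Theta}+\frac{26\,\nu^2m_j}{N}
\end{equation}
over $(j,\Theta)$. This requires solving $O(L)$ instances of~\eqref{eq:est}.

\begin{corollary}[Adaptation]\label{cor:adapt}
For every design and every $\Ts$, with probability at least $1-1/d$,
\[
\frac1N\|\Xop(\widetilde\Theta-\Ts)\|_2^2\le C\Big\{\Psi(\nuc{\Ts})+\frac{\nu^2dL^3}{N}\Big\}.
\]
\end{corollary}

The factor $\sqrt L$ reflects the behaviour of the estimator, and no better analysis or tuning can remove it.

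\begin{theorem}\label{thm:sharp}
There is a sequence of multivariate regression designs with $\nu=1$ and $d\to\infty$, and radii $R$ with $dL^3=o(R)$, such that $\Mm(R)\le CR/N$, while
\[
\sup_{\nuc{\Ts}\le R}\E\,\frac1N\|\Xop(\Th-\Ts)\|_2^2\ge c\sqrt L\,\frac RN
\]
for every choice of $\lambda_N\ge0$, including choices that depend on the data.
\end{theorem}

By Theorem~\ref{thm:main}(a), $\Psi(R)\ge c\sqrt L\,R/N$ for these designs. The factor $\sqrt L$ is therefore sharp both in~\eqref{eq:opt} and in Theorem~\ref{thm:main}(b).

\subsection{Results for specific model classes}

Suppose first that we observe $y_{ab}=\omega_{ab}\Ts_{ab}+\varepsilon_{ab}$, with arbitrary known weights $\omega_{ab}\ge0$. For a set $S$ of entries, let $\omega(S)$ be the largest Euclidean norm of a row or column of the weight matrix after the entries in $S$ are set to zero.

\begin{corollary}[Weighted entries]\label{cor:entries}
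In this model,
\[
N\Psi(R)\le\min_S\big\{\nu^2|S|+\nu R\,\omega(S)\big\}\le2N\Psi(R).
\]
\end{corollary}

Weights in $\{0,1\}$ describe a fixed sampling pattern, viewed as a bipartite graph. The risk on the observed entries is then governed by the number of edges that must be deleted to reduce the maximum degree.

Next consider multivariate regression, $Y_a=\Ts Z_a+W_a$ for $a\le n$, with fixed covariates $Z_a\in\R^p$ and noise $W_a\sim N(0,\nu^2I_k)$. Here $N=nk$. Let $s_1^2\ge\dots\ge s_p^2$ be the eigenvalues of $\sum_aZ_aZ_a^T$, and put $s_{p+1}=0$.

\begin{corollary}[Multivariate regression]\label{cor:multi}
In this model,
\[
N\Psi(R)\le\min_{0\le j\le p}\Big\{\nu^2kj+\nu R\,\max\Big(ks_{j+1}^2,\ \sum_{i>j}s_i^2\Big)^{1/2}\Big\}\le2N\Psi(R).
\]
\end{corollary}

The smallest eigenvalue plays no special role, and $n<p$ is allowed. An arbitrarily large leading eigenvalue costs at most $\nu^2k/N$.

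Finally, let $X_1,\dots,X_N$ be independent centered Gaussian matrices, independent of $\varepsilon$, with an arbitrary covariance operator $\Sigma$ on $\R^{k\times p}$. The error is now measured on a new observation, by $\fro{\Sigma^{1/2}(\Th-\Ts)}^2$. Write $v_\Sigma$ for the deflation profile of $\Sigma^{1/2}$, and set
\[
\Phi_\kappa(R)=\min_{0\le m\le\kappa N}\Big\{\frac{\nu^2m}{N}+\frac{\nu R\,v_\Sigma(m)}{\sqrt N}+\frac{R^2v_\Sigma(m)^2}{N}\Big\}.
\]

\begin{theorem}[Gaussian designs]\label{thm:gauss}
Suppose that $N\ge c_2dL^3$.
\begin{enumerate}
\item[(a)] Let $m$ attain $\Phi_{1/c_2}(R)$, and let $\lambda_N=4c_0\nu v_\Sigma(m)/\sqrt N$. If $\nuc{\Ts}\le R$, then with probability at least $1-1/d$,
\[
\fro{\Sigma^{1/2}(\Th-\Ts)}^2\le C\Big\{\Phi_{1/c_2}(R)+\frac{\nu^2dL^3}{N}\Big\}.
\]
\item[(b)] Every estimator $\widetilde\Theta$ satisfies
\[
\sup_{\nuc{\Ts}\le R}\E\,\fro{\Sigma^{1/2}(\widetilde\Theta-\Ts)}^2\ge\frac{c\,\Phi_{32}(R)}{L}-\frac{\nu^2d}{N}.
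\]
\end{enumerate}
\end{theorem}

The last term of $\Phi_\kappa$ persists as $\nu\to0$, and measures what $N$ observations cannot identify. The two values of $\kappa$ amount to a constant change in the sample size. Up to this change, a factor $L$ and the additive term, the two bounds agree for every covariance. Note that (a) holds in probability, whereas (b) is stated in expectation.

\section{Proofs}\label{sec:proofs}

For fixed designs we divide the observations by $\nu$. The model becomes
\[
y=A\Ts+g,\qquad A=\Xop/\nu,\qquad g\sim N(0,I).
\]
The estimator minimizes $\frac12\|y-A\Theta\|_2^2+\lambda\nuc{\Theta}$, where $\lambda=N\lambda_N/\nu^2$. After all risks are multiplied by $N/\nu^2$, the loss is $\|A(\Th-\Ts)\|_2^2$, and $\Psi(R)$ becomes
\[
\psi=\min_{m\ge0}\{m+R\,v_A(m)\}.
\]

\subsection{Proof of Theorem~\ref{thm:main}(a)}

For any orthogonal projection $P$ and any matrix $\Delta$, we have
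\begin{equation}\label{eq:split}
\ip{g}{A\Delta}\le\|(I-P)g\|_2\,\|A\Delta\|_2+\opn{A^*Pg}\,\nuc{\Delta}.
\end{equation}
The following lemma, proved in Appendix~\ref{app:noise}, supplies a suitable projection.

\begin{lemma}\label{lem:noise}
For every linear map $A$ and every $m\ge0$, there is an orthogonal projection $P$ such that
\[
\rank(I-P)\le2(m+dL^3)\qquad\text{and}\qquad\E\opn{A^*Pg}\le c_0v_A(m).
\]
Moreover, each of the inequalities
\[
\opn{A^*Pg}\le c_0v_A(m),\qquad\|(I-P)g\|_2^2\le26(m+dL^3)
\]
fails with probability at most $d^{-8}$.
\end{lemma}

Put $\Delta=\Th-\Ts$. Comparing the objective at $\Th$ and at $\Ts$ gives
\[
\tfrac12\|A\Delta\|_2^2\le\ip{g}{A\Delta}+\lambda\big(\nuc{\Ts}-\nuc{\Th}\big).
\]
Suppose that $\opn{A^*Pg}\le\lambda$. By~\eqref{eq:split} and the triangle inequality, the right-hand side is at most $\|(I-P)g\|_2\|A\Delta\|_2+2\lambda\nuc{\Ts}$. Hence
\begin{equation}\label{eq:upper}
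\|A\Delta\|_2^2\le4\|(I-P)g\|_2^2+8\lambda\nuc{\Ts}.
\end{equation}
For the projection of Lemma~\ref{lem:noise}, the supposition fails with probability at most $d^{-8}$. On that event, apply~\eqref{eq:upper} with the projection $P'$ onto $\ker A^*$, for which $A^*P'g=0$. Since $\rank(I-P')\le d^2$, the Cauchy--Schwarz inequality bounds the contribution of $\|(I-P')g\|_2^2$ on this event by $\sqrt3\,d^2d^{-4}\le1$. Taking expectations completes the proof.

\subsection{Proof of Theorem~\ref{thm:main}(b)}

The proof has three steps. We first rescale the design, then find a cube inside the nuclear norm ball, and finally bound the Bayes risk on that cube.

A \emph{slice} is a map of the form $\iota(z)=uz^T$ for $z\in\R^p$, or $\iota(z)=zu^T$ for $z\in\R^k$, where $u$ is a fixed unit vector. Every slice satisfies $\nuc{\iota(z)}=\|z\|_2$.

\begin{lemma}\label{lem:lewis}
For every linear map $A$ and every $\lambda>0$, there are a matrix $0\prec Q\preceq I$ with $w_A(Q)\le\lambda$, finitely many slices $\iota_a$, and weights $\alpha_a>0$, such that the maps $B_a=Q^{1/2}A\iota_a$ satisfy
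\begin{equation}\label{eq:lewis}
\fro{B_a}=\lambda\quad\text{for all }a,\qquad\sum_a\alpha_aB_aB_a^T=I-Q .
\end{equation}
In particular, $D:=\tr(I-Q)$ satisfies $D=\lambda^2\sum_a\alpha_a$ and $v_A(D)\le\lambda$.
\end{lemma}

\begin{proof}
For positive semidefinite $\Lambda_1\in\R^{k\times k}$ and $\Lambda_2\in\R^{p\times p}$, let $K$ be the positive semidefinite matrix with entries $K_{ij}=\ip{A_i}{\Lambda_1A_j+A_j\Lambda_2}$. Consider the concave function
\[
\log\det(I+K)-\lambda^2(\tr\Lambda_1+\tr\Lambda_2).
\]
It tends to $-\infty$ at infinity, so it has a maximizer. Put $Q=(I+K)^{-1}$ at such a point. The optimality conditions are
\[
\sum_{i,j}Q_{ij}A_iA_j^T\preceq\lambda^2I,\qquad\sum_{i,j}Q_{ij}A_i^TA_j\preceq\lambda^2I,
\]
with equality on the ranges of $\Lambda_1$ and $\Lambda_2$, respectively. In particular, $w_A(Q)\le\lambda$.

To each eigenvector $u$ of $\Lambda_1$ with positive eigenvalue $\alpha$, associate the slice $\iota(z)=uz^T$ with weight $\alpha$. Do the same for $\Lambda_2$, using $\iota(z)=zu^T$. For a slice of the first kind,
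\[
\fro{Q^{1/2}A\iota}^2=u^T\Big(\sum_{i,j}Q_{ij}A_iA_j^T\Big)u=\lambda^2,
\]
and the second kind is symmetric. Finally, $K=\sum_a\alpha_aA\iota_a\iota_a^*A^*$. Therefore $\sum_a\alpha_aB_aB_a^T=Q^{1/2}KQ^{1/2}=I-Q$.
\end{proof}

\begin{lemma}\label{lem:cube}
Let $\lambda$ and $D$ be as in Lemma~\ref{lem:lewis}, and let $m$ be an integer with $1\le m\le D/4$. There are an integer $\ell\in[m,m+d)$ and a linear map $T:\R^\ell\to\R^{k\times p}$ with the following properties.
\begin{enumerate}
\item[(a)] $\nuc{T\theta}\le\ell\sqrt{2L}/\lambda$ for all $\theta\in[-1,1]^\ell$.
\item[(b)] The matrix $\Gamma=T^*A^*AT$ satisfies $\Gamma\succeq\Gamma_0$ for some $\Gamma_0\succeq0$ with $\tr\Gamma_0=\ell$ and $\tr\Gamma_0^2\le2\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
We add coordinates to $T$ in blocks, starting from $\ell=0$. Write $G=Q^{1/2}AT$ and $S=GG^T$. We maintain property (a), together with
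\[
\tr S=\ell,\qquad\tr S^2\le2\ell .
\]
Suppose that $\ell<m$. By~\eqref{eq:lewis},
\[
\sum_a\alpha_a\tr(B_a^TSB_a)=\tr\big(S(I-Q)\big)\le\ell\le\frac D4=\frac{\lambda^2}4\sum_a\alpha_a .
\]
Hence $\tr(B_a^TSB_a)\le\lambda^2/4$ for some $a$. Take a singular value decomposition $B_a=\sum_is_ie_iz_i^T$, which has at most $d$ terms. Then
\[
\sum_is_i^2=\lambda^2,\qquad\sum_is_i^2\,e_i^TSe_i\le\lambda^2/4 .
\]
The indices with $e_i^TSe_i\le1/2$ therefore carry at least half of $\sum_is_i^2$. Keep only these indices, and order them so that $s_1\ge s_2\ge\cdots$. Since $\sum_{i\le d}1/i\le L$, some $j\le d$ satisfies
\begin{equation}\label{eq:harmonic}
j\,s_j^2\ge\frac{\lambda^2}{2L}.
\end{equation}

Append $j$ coordinates to $T$, sending the $i$th of them to $\iota_a(z_i)/s_i$. All of these lie in one slice. On the cube, the new block thus has nuclear norm at most
\[
\Big(\sum_{i\le j}s_i^{-2}\Big)^{1/2}\le\frac{\sqrt j}{s_j}\le\frac{j\sqrt{2L}}{\lambda},
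\]
and (a) is preserved. The new columns of $G$ are the orthonormal vectors $e_1,\dots,e_j$. So $\tr S$ increases by $j$, while $\tr S^2$ increases by $j+2\sum_{i\le j}e_i^TSe_i\le2j$.

We stop as soon as $\ell\ge m$, at which point $\ell<m+d$. Since $Q\preceq I$, property (b) holds with $\Gamma_0=G^TG$.
\end{proof}

The next lemma is an application of the van Trees inequality, and is proved in Appendix~\ref{app:bayes}.

\begin{lemma}\label{lem:bayes}
Let $T$ and $\Gamma$ be as in Lemma~\ref{lem:cube}. Draw $\theta\in[-1,1]^\ell$ with density $\prod_i\cos^2(\pi\theta_i/2)$, and observe a Gaussian linear model in $\theta$ with Fisher information $J$. Then every estimator $\widetilde\Theta$ satisfies
\[
\E\|A\widetilde\Theta-AT\theta\|_2^2\ge\tr\big[\Gamma(J+\pi^2I)^{-1}\big].
\]
The right-hand side is at least $\ell/(2\beta+\pi^2)$ if $J=\beta\Gamma$, and at least $\ell/(2\pi^2)$ if $\rank J\le\ell/8$.
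\end{lemma}

We can now prove the lower bound. We may assume that $\psi>0$. Apply Lemma~\ref{lem:lewis} with $\lambda=\psi/(2R)$. The definition of $\psi$ gives $\psi\le D+R\lambda$, so $D\ge\psi/2$. Put
\[
m=\Big\lfloor\frac{\psi}{8\sqrt L}\Big\rfloor-d .
\]
If $m<1$, the claimed lower bound is not positive, and there is nothing to prove. Otherwise $1\le m\le D/4$, and Lemma~\ref{lem:cube} applies. Its cube lies in the nuclear norm ball of radius
\[
\frac{(m+d)\sqrt{2L}}{\lambda}\le\frac{\sqrt2\,\psi}{8\lambda}\le R .
\]
For $\Ts=T\theta$, the Fisher information is $J=\Gamma$. By Lemma~\ref{lem:bayes}, the minimax risk is at least
\[
\frac{\ell}{2+\pi^2}\ge\frac m{12}\ge\frac{\psi}{96\sqrt L}-d .
\]
This proves part (b). Combining the two parts gives~\eqref{eq:opt}.

\subsection{Proof of Corollary~\ref{cor:adapt}}

Write $v_j=v_A(m_j)$, and apply Lemma~\ref{lem:noise} to every $m_j$. By a union bound, all the resulting inequalities hold with probability at least $1-1/d$. Fix $j$, and put $x=\|A(\widetilde\Theta-\Ts)\|_2$. Comparing the criterion~\eqref{eq:adapt} at $(\hat\jmath,\widetilde\Theta)$ and at $(j,\Ts)$ gives
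\[
\tfrac12x^2+c_0v_{\hat\jmath}\nuc{\widetilde\Theta}+26m_{\hat\jmath}\le\ip{g}{A(\widetilde\Theta-\Ts)}+c_0v_j\nuc{\Ts}+26m_j .
\]
Use~\eqref{eq:split} with the projection of index $i=\max(j,\hat\jmath)$. Since $m_i\le m_j+m_{\hat\jmath}$ and $v_i\le\min(v_j,v_{\hat\jmath})$, the inner product is at most
\[
\tfrac14x^2+26(m_j+m_{\hat\jmath}+dL^3)+c_0v_{\hat\jmath}\nuc{\widetilde\Theta}+c_0v_j\nuc{\Ts}.
\]
Hence $x^2\le C(m_j+dL^3+v_j\nuc{\Ts})$ for every $j$. The minimum defining $\psi$ is attained at some $m\le kp$, and some $m_j$ lies in $[m,2m+1]$. The claim follows.

\subsection{Proof of Theorem~\ref{thm:sharp}}

Let $b$ be a large integer, and put $k=2^{10b}$ and $R=2^{25b}$. Divide the columns into blocks $\Theta_0,\dots,\Theta_{20b}$, where $\Theta_l$ has $2^l$ columns. We observe
\[
Y_l=2^{-l/2}\Ts_l+G_l,\qquad0\le l\le20b,
\]
where the $G_l$ have independent standard Gaussian entries. This is multivariate regression with orthogonal covariates. We have $p<2k^2$, so $L$ is of order $b$ and $dL^3=o(R)$. Appendix~\ref{app:block} gives an estimator whose unnormalized risk is at most $CR$. It remains to bound the loss of~\eqref{eq:est} from below.

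\paragraph{The target.} Put $h=2^{18b}$, $\tau=b/2$ and $r=\lfloor R/(h\sqrt\tau)\rfloor$, so that $1\le r\le k$. Let $\Ts$ vanish outside block $18b$, and equal $h\sqrt\tau\,UV^T$ on that block. Here $U$ and $V$ each have $r$ orthonormal columns. Then $\nuc{\Ts}\le R$.

Standard bounds for Gaussian matrices~\cite{DS} show that the following hold with probability tending to one:
\begin{itemize}
\item for $l\ge11b$, all $k$ squared singular values of $G_l$ lie in $[0.99\cdot2^l,\,1.01\cdot2^l]$;
\item for $l<11b$, we have $\opn{G_l}^2\le9\cdot2^{11b}$;
\item $\fro{G_{18b}V}^2\le2kr$.
\end{itemize}
We show that on this event the loss is at least $cR\sqrt b$, simultaneously for all $\lambda\ge0$. For $\lambda=0$ the fit equals the data and the claim is clear, so let $\lambda>0$.

\paragraph{The form of the solution.} Put $\widehat Y_l=2^{-l/2}\Th_l$, and let $Z$ be the matrix with blocks $Z_l=2^{-l/2}(Y_l-\widehat Y_l)$. By optimality, $Z/\lambda$ is a subgradient of the nuclear norm at $\Th$. With $H=(\Th\Th^T)^{1/2}/\lambda$, this implies three facts: $\Th=HZ$, $\opn{Z}\le\lambda$, and $\|Z^Tu\|_2=\lambda$ for every unit vector $u$ in the range of $H$. The first fact gives
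\[
\widehat Y_l=H(H+2^lI)^{-1}Y_l .
\]
If $u$ is a unit eigenvector of $H$ with eigenvalue $\gamma$, the other two give
\begin{equation}\label{eq:kkt}
\sum_l\Big(\frac{2^l}{\gamma+2^l}\Big)^2\,\frac{\|Y_l^Tu\|_2^2}{2^l}\le\lambda^2,\qquad\text{with equality if }\gamma>0 .
\end{equation}

Suppose that $H$ has an eigenvalue $\gamma\le2^{16b}$. Each term of~\eqref{eq:kkt} with $l\ge16b+10$ and $l\ne18b$ is then at least $0.98$. Hence $\lambda^2\ge3.92\,b-10$.

Suppose instead that $H$ has an eigenvalue $\gamma>h$. The terms with $l<18b$ then sum to at most $2$. The term $l=18b$ is at most $2\tau+2.02$, and each of the remaining $2b$ terms is at most $1.01$. Hence $\lambda^2\le3.02\,b+5$.

For large $b$ these two conclusions are incompatible. It follows that either $H\succ2^{16b}I$ or $H\preceq hI$.

\paragraph{The two cases.} If $H\succ2^{16b}I$, the estimator fits the noise in block $16b$, where the signal is zero. Its loss is at least
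\[
\fro{\widehat Y_{16b}}^2\ge\tfrac14\fro{G_{16b}}^2\ge0.24\cdot2^{26b}\ge R\sqrt b .
\]
If $H\preceq hI$, the estimator misses the signal. Indeed, $F=H(H+hI)^{-1}$ satisfies $0\preceq F\preceq I/2$. Multiplying the error in block $18b$ on the right by $V$ shows that the loss is at least
\[
\big\|\sqrt{\tau h}\,(I-F)U-FG_{18b}V\big\|_F^2\ge\tfrac14\big(\sqrt{\tau hr}-\sqrt{2kr}\big)^2\ge\frac{\tau hr}9\ge cR\sqrt b .
\]
This completes the proof.

\subsection{Proofs of Corollaries~\ref{cor:entries} and~\ref{cor:multi}}

In both models, $N\Psi(R)=\min_Q\{\nu^2\tr(I-Q)+\nu R\,w_{\Xop}(Q)\}$.

For weighted entries, changing the signs of rows and columns acts on the observations by diagonal sign matrices. Conjugating $Q$ by such a matrix preserves both $\tr Q$ and $w_\Xop(Q)$. Averaging over all sign changes removes the off-diagonal entries of $Q$, and by convexity it does not increase $w_\Xop(Q)^2$. We may therefore take $Q$ diagonal, with entries $q_{ab}\in[0,1]$. Then $w_\Xop(Q)^2$ is the largest row or column sum of the array $(q_{ab}\omega_{ab}^2)$. Restricting to $q_{ab}\in\{0,1\}$ gives the first inequality of Corollary~\ref{cor:entries}. For the second, take $S=\{(a,b):q_{ab}<1/2\}$. This set satisfies $|S|\le2\tr(I-Q)$ and $\omega(S)\le\sqrt2\,w_\Xop(Q)$.

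For multivariate regression, note that $N\Psi$ is unchanged by rotating the observations, by rotating $\Theta$ on the right, and by adding or deleting identically zero observation matrices. A singular value decomposition of the covariates thus reduces the model to weighted entries with $\omega_{ab}=s_b$. Averaging also over row permutations lets us take $q_{ab}$ independent of $a$. The set $S$ then consists of whole columns. Among sets of $j$ columns, the first $j$ minimize $\omega(S)$. This proves Corollary~\ref{cor:multi}.

\subsection{Proof of Theorem~\ref{thm:gauss}}

In this section $A=\Sigma^{1/2}$, and we do not rescale by $\nu$. We can write $\Xop=ZA$, where $Z$ is an $N\times kp$ matrix with independent standard Gaussian entries.

\paragraph{Upper bound.} Put $v=v_\Sigma(m)$ and $M=m+dL^3$, so that $M\le2N/c_2$. Let $P$ be given by Lemma~\ref{lem:noise}. For a small constant $\eta>0$, consider
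\[
\mathcal T=\big\{A\Delta\ :\ \|A\Delta\|_2=1,\ v\nuc{\Delta}\le\eta\sqrt N\big\}.
\]
By~\eqref{eq:split}, its Gaussian width $W$ is at most $\sqrt{2M}+c_0\eta\sqrt N$. This is at most $\sqrt N/8$ when $\eta$ is small and $c_2$ is large. Gordon's inequality~\cite{Gor} states that $\inf_{x\in\mathcal T}\|Zx\|_2\ge\sqrt{N-1}-W-t$ with probability at least $1-e^{-t^2/2}$. Take $t=\sqrt N/8$. On the resulting event, every $\Delta$ satisfies
\begin{equation}\label{eq:dich}
\|\Xop(\Delta)\|_2\ge\tfrac12\sqrt N\,\|A\Delta\|_2\qquad\text{or}\qquad\eta\sqrt N\,\|A\Delta\|_2<v\nuc{\Delta}.
\end{equation}

The vector $g=Z^T\varepsilon/\|\varepsilon\|_2$ is standard Gaussian, and $\ip{\varepsilon}{\Xop(\Delta)}=\|\varepsilon\|_2\ip{g}{A\Delta}$. With probability at least $1-1/d$, we have~\eqref{eq:dich}, both inequalities of Lemma~\ref{lem:noise}, and $\|\varepsilon\|_2\le2\nu\sqrt N$. Put $\Delta=\Th-\Ts$ and $a=2\nu\sqrt{26M/N}$. The optimality of $\Th$, the bound~\eqref{eq:split}, and the inequality $\nuc{\Th}\ge\nuc{\Delta}-\nuc{\Ts}$ yield
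\begin{equation}\label{eq:basic}
\frac1{2N}\|\Xop(\Delta)\|_2^2+\frac{\lambda_N}2\nuc{\Delta}\le a\|A\Delta\|_2+2\lambda_NR .
\end{equation}
Under the first alternative in~\eqref{eq:dich}, this gives $\|A\Delta\|_2^2\le C(a^2+\lambda_NR)$. Under the second, $v>0$, and the bound on $\nuc{\Delta}$ from~\eqref{eq:basic} gives
\[
\eta\sqrt N\,\|A\Delta\|_2\le4vR+\frac{\sqrt{26M}}{c_0}\|A\Delta\|_2 .
\]
For large $c_2$ the last term is at most half of the left-hand side, so $\|A\Delta\|_2^2\le CR^2v^2/N$. This proves part (a).

\paragraph{Lower bound.} Write $\Phi=\Phi_{32}(R)$, and assume that $\Phi>0$. Choose $\lambda$ so that $x=R\lambda/\sqrt N$ solves $\nu x+x^2=\Phi/2$, and apply Lemma~\ref{lem:lewis}. If $D\le32N$, then $\Phi\le\nu^2D/N+\Phi/2$. In all cases, therefore,
\[
D\ge N\min\{32,\ \Phi/(2\nu^2)\}.
\]
Given an integer $1\le m\le D/4$, take $T$ and $\ell$ from Lemma~\ref{lem:cube}, and put
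\[
\Ts=t\,T\theta,\qquad t=\frac{R\lambda}{\ell\sqrt{2L}} .
\]
Then $\nuc{\Ts}\le R$ on the cube. Conditionally on the design, the Fisher information $J$ has rank at most $N$, and $\E J=(Nt^2/\nu^2)\Gamma$. We apply Lemma~\ref{lem:bayes} conditionally on the design, to the estimator $\widetilde\Theta/t$.

Suppose first that $\Phi\ge64\nu^2$. Then $D\ge32N$ and $x^2\ge\Phi/4$. Take $m=8N$, so that $8N\le\ell\le9N$. By the rank case of Lemma~\ref{lem:bayes}, the risk is at least
\[
\frac{t^2\ell}{2\pi^2}=\frac{R^2\lambda^2}{4\pi^2L\ell}\ge\frac{\Phi}{144\pi^2L}.
\]

Suppose next that $\Phi<64\nu^2$. Then $D\ge N\Phi/(2\nu^2)$ and $x<6\nu$, and hence $\nu x\ge\Phi/14$. Take $m=\lfloor N\Phi/(20\nu^2\sqrt L)\rfloor-d$. If $m<1$, the claim is trivial for small $c$. Otherwise $\ell\le N\Phi/(20\nu^2\sqrt L)$, which gives $t^2\ge\nu^2/N$. The matrix inverse is operator convex, so we may replace $J$ by $\E J$ in Lemma~\ref{lem:bayes}. The risk is then at least
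\[
\frac{t^2\ell}{2Nt^2/\nu^2+\pi^2}\ge\frac{\nu^2m}{12N}\ge\frac{\Phi}{240\sqrt L}-\frac{\nu^2d}{N}.
\]
This proves part (b).

\section{Discussion}\label{sec:disc}

We have shown that, over nuclear norm balls, the near-optimality of nuclear norm regularization does not depend on any favourable property of the design. For every design, its worst-case prediction risk is within a sharp factor $\sqrt{\log d}$ of the minimax risk, up to an additive term of order $\nu^2d\log^3d/N$. A semidefinite program gives both the rate and the tuning.

These results do not answer the question of~\cite{NW} in full. They concern prediction and the class $q=1$. For $q<1$, including exact low rank, the parameter set is not convex, and our upper bound applies only through its convex hull. We do not treat Frobenius error, or dependent designs such as autoregressions. We also do not know whether the power $\log^3d$ in the additive term can be reduced, or whether another polynomial-time estimator can remove the factor $\sqrt{\log d}$ on every design.

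\appendix

\section{Proof of Lemma~\ref{lem:noise}}\label{app:noise}

We use the following result of Bandeira, Boedihardjo and van Handel~\cite{BBH}. Let $W$ be a symmetric $d\times d$ matrix whose entries are jointly Gaussian and centered. Put $\sigma^2=\opn{\E W^2}$, and let $\varsigma^2$ be the operator norm of the covariance matrix of the entries. Then
\begin{equation}\label{eq:bbh}
\E\opn{W}\le2\sigma+C\sqrt{\sigma\varsigma}\,(\log d)^{3/4}.
\end{equation}

Let $Q$ attain $v=v_A(m)$, and let $P_0$ project onto the eigenvectors of $Q$ with eigenvalue at least $1/2$. Then $\rank(I-P_0)\le2m$. Moreover $P_0\preceq2Q$, so $w_A(P_0)^2\le2v^2$. Consequently,
\[
\tr(P_0AA^*P_0)=\tr\Big(\sum_{i,j}(P_0)_{ij}A_iA_j^T\Big)\le2dv^2 .
\]
At most $dL^3$ eigenvalues of $P_0AA^*P_0$ can therefore exceed $2v^2/L^3$. Remove the corresponding eigenvectors from the range of $P_0$, and call the resulting projection $P$. It satisfies
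\[
\rank(I-P)\le2m+dL^3,\qquad w_A(P)^2\le2v^2,\qquad\opn{PAA^*P}\le2v^2/L^3 .
\]

Apply~\eqref{eq:bbh} to the symmetric $d\times d$ matrix whose off-diagonal blocks are $A^*Pg$ and its transpose. Here $\sigma^2\le2v^2$ and $\varsigma^2\le4v^2/L^3$, so $\E\opn{A^*Pg}\le Cv$. The map $g\mapsto\opn{A^*Pg}$ is Lipschitz with constant $\sqrt2\,v/L^{3/2}$. By Gaussian concentration, it exceeds its mean by more than $6v$ with probability at most $e^{-9L^3}\le d^{-8}$. We may thus take $c_0=C+6$.

Finally, a chi-squared variable with $n$ degrees of freedom exceeds $n+2\sqrt{nt}+2t$ with probability at most $e^{-t}$. Apply this with $n\le2(m+dL^3)$ and $t=8(m+dL^3)$ to obtain the remaining claim.

\section{Proof of Lemma~\ref{lem:bayes}}\label{app:bayes}

Choose $\hat\theta$ so that $AT\hat\theta$ is the orthogonal projection of $A\widetilde\Theta$ onto the range of $AT$. The loss is then at least $(\hat\theta-\theta)^T\Gamma(\hat\theta-\theta)$. The prior density vanishes on the boundary of the cube and has Fisher information $\pi^2I$. The multivariate van Trees inequality~\cite{GL} gives
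\[
\E(\hat\theta-\theta)(\hat\theta-\theta)^T\succeq(J+\pi^2I)^{-1},
\]
which proves the first claim.

Let $\gamma_i$ be the eigenvalues of $\Gamma_0$. The function $x\mapsto x/(\beta x+\pi^2)$ is increasing, and the ordered eigenvalues of $\Gamma$ dominate those of $\Gamma_0$. By the Cauchy--Schwarz inequality,
\[
\tr\big[\Gamma(\beta\Gamma+\pi^2I)^{-1}\big]\ge\sum_i\frac{\gamma_i}{\beta\gamma_i+\pi^2}\ge\frac{(\sum_i\gamma_i)^2}{\sum_i\gamma_i(\beta\gamma_i+\pi^2)}\ge\frac{\ell}{2\beta+\pi^2}.
\]
If $\rank J\le\ell/8$, let $\Pi$ project onto the range of $J$. Then $(J+\pi^2I)^{-1}\succeq\pi^{-2}(I-\Pi)$, and
\[
\tr\big[\Gamma(I-\Pi)\big]\ge\tr\Gamma_0-\fro{\Gamma_0}\fro{\Pi}\ge\ell-\sqrt{2\ell\cdot\ell/8}=\ell/2 .
\]

\section{The minimax upper bound in Theorem~\ref{thm:sharp}}\label{app:block}

We estimate each block $M_l=2^{-l/2}\Ts_l$ separately. For $l<10b$ we use $Y_l$ itself, at a total cost of at most $k^2\le R$.

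For $l\ge10b$, put $t_l=3\cdot2^{l/2}$, and let $\widehat M_l$ retain the singular values of $Y_l$ that exceed $2t_l$. Since $k\le2^l$, we have $\opn{G_l}\le t_l$ with probability at least $1-e^{-k/2}$~\cite{DS}. Work on this event, and let $r$ be the number of singular values of $M_l$ that exceed $t_l$. Weyl's inequality gives $\rank\widehat M_l\le r$, and we also have $\opn{\widehat M_l-M_l}\le3t_l$. The difference between $\widehat M_l$ and the best rank-$r$ approximation of $M_l$ thus has rank at most $2r$ and operator norm at most $4t_l$. Writing $\sigma_i$ for singular values, we obtain
\[
\fro{\widehat M_l-M_l}^2\le64\sum_i\min\{\sigma_i(M_l)^2,\,t_l^2\}\le64\sum_i\min\{2^{-l}\sigma_i(\Ts)^2,\ 9\cdot2^l\}.
\]
For every $\sigma\ge0$, summing two geometric series gives $\sum_l\min\{2^{-l}\sigma^2,\,9\cdot2^l\}\le C\sigma$. The total over all blocks is therefore at most $C\nuc{\Ts}\le CR$.

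Outside the event, we use $\fro{\widehat M_l-M_l}\le\fro{G_l}+2t_l\sqrt k$. The moments of this bound are polynomial in $k$, while the probability is at most $e^{-k/2}$. These events contribute $o(1)$ to the risk.

\begin{thebibliography}{99}

\bibitem{BBH} A.~S. Bandeira, M.~T. Boedihardjo and R. van Handel. Matrix concentration inequalities and free probability. \emph{Inventiones Mathematicae} 234, 2023.

\bibitem{BT} J. Bourgain and L. Tzafriri. Invertibility of ``large'' submatrices with applications to the geometry of Banach spaces and harmonic analysis. \emph{Israel Journal of Mathematics} 57, 1987.

\bibitem{BSW} F. Bunea, Y. She and M.~H. Wegkamp. Optimal selection of reduced rank estimators of high-dimensional matrices. \emph{Annals of Statistics} 39, 2011.

\bibitem{CP} E.~J. Cand\`es and Y. Plan. Tight oracle inequalities for low-rank matrix recovery from a minimal number of noisy random measurements. \emph{IEEE Transactions on Information Theory} 57, 2011.

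\bibitem{Cha} S. Chatterjee. A new perspective on least squares under convex constraint. \emph{Annals of Statistics} 42, 2014.

\bibitem{DHL} A.~S. Dalalyan, M. Hebiri and J. Lederer. On the prediction performance of the Lasso. \emph{Bernoulli} 23, 2017.

\bibitem{DS} K.~R. Davidson and S.~J. Szarek. Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces}, vol.~1, 2001.

\bibitem{DLM} D.~L. Donoho, R.~C. Liu and B. MacGibbon. Minimax risk over hyperrectangles, and implications. \emph{Annals of Statistics} 18, 1990.

\bibitem{GL} R.~D. Gill and B.~Y. Levit. Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. \emph{Bernoulli} 1, 1995.

\bibitem{Gor} Y. Gordon. On Milman's inequality and random subspaces which escape through a mesh in $\R^n$. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Mathematics 1317, 1988.

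\bibitem{HL} M. Hebiri and J. Lederer. How correlations influence Lasso prediction. \emph{IEEE Transactions on Information Theory} 59, 2013.

\bibitem{KW} J. Kiefer and J. Wolfowitz. The equivalence of two extremum problems. \emph{Canadian Journal of Mathematics} 12, 1960.

\bibitem{KLT} V. Koltchinskii, K. Lounici and A.~B. Tsybakov. Nuclear-norm penalization and optimal rates for noisy low-rank matrix completion. \emph{Annals of Statistics} 39, 2011.

\bibitem{Lew} D.~R. Lewis. Finite dimensional subspaces of $L_p$. \emph{Studia Mathematica} 63, 1978.

\bibitem{NW} S. Negahban and M.~J. Wainwright. Estimation of (near) low-rank matrices with noise and high-dimensional scaling. \emph{Annals of Statistics} 39, 2011. arXiv:0912.5100.

\bibitem{Ney} M. Neykov. On the minimax rate of the Gaussian sequence model under bounded convex constraints. \emph{IEEE Transactions on Information Theory} 69, 2023.

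\bibitem{PWX} R. Pathak, M.~J. Wainwright and L. Xiao. Noisy recovery from random linear observations: sharp minimax rates under elliptical constraints. \emph{Annals of Statistics} 52, 2024.

\bibitem{RT} A. Rohde and A.~B. Tsybakov. Estimation of high-dimensional low-rank matrices. \emph{Annals of Statistics} 39, 2011.

\bibitem{Zha} L. Zhang. Nearly optimal minimax estimator for high-dimensional sparse linear regression. \emph{Annals of Statistics} 41, 2013.

\end{thebibliography}

\end{document}
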